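\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\title{Non-Perturbative Mass Gap and Infinite-Volume Quantum Computation for the Massive Thirring Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum algorithms for fermionic field theories depend on a mass gap that is usually assumed or estimated perturbatively. We prove such a gap for the massive Thirring model with Wilson fermions, for the sign of the coupling that lowers the mass. On an open or antiperiodic lattice of any size $N$, and for any Wilson parameter $0<\xi\le1$, the fermion mass is at least $\mu=m_0-g^2/2$ whenever $\mu>0$. The coefficient $1/2$ is optimal. Periodic boundary conditions lower the bound by at most $\pi^2/2N$. For $\xi=1$ we extend the bound to the whole spectrum and show that the mass converges with error $O(\log N/N)$. We then give a quantum algorithm that finds the infinite-volume mass to accuracy $\epsilon$ in time polynomial in $1/\epsilon$ and $1/\mu$, with no assumption about gaps or overlaps.
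\end{abstract}

\maketitle

\section{Introduction}

Computing a particle mass from the bare parameters of a Lagrangian is one of the first tasks for a quantum simulator of field theory. To do so with a guaranteed error, one must prepare the vacuum, reach the one-particle state, and control the effect of the finite lattice. All three steps need information about the low-energy spectrum, which is rarely available for interacting fermions.

The massive Thirring model \cite{Thirring} is a standard test case. Mishra, Thompson, Pooser and Siopsis \cite{MTPS} computed its mass gap variationally on three sites. From first-order perturbation theory they estimated that the gap closes at $g^2\approx2m_0$ for large bare mass $m_0$. Variational studies have since reached 20 qubits and several flavors \cite{Bakalov}, and scalable circuits have been proposed \cite{Bhatt}, but their accuracy is assessed numerically. The algorithms of Refs.~\cite{JLP,MGJ} take the gap as an input. Rigorous control is available at sufficiently weak coupling \cite{weak} or sufficiently weak hopping \cite{Yarotsky}. Recent Lee--Yang methods are non-perturbative, but do not give the gap needed here. The density interactions admitted by the fermionic theorem \cite{RMZT} have the opposite sign to the one in Eq.~\eqref{two} below. The spin theorems \cite{LYspin} apply at Wilson parameter $\xi=1$ and give finite-lattice ground energies in polynomial time. Their gap bound, however, is proportional to a charge-violating field that is absent from the model.

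We prove that the fermion mass is at least $m_0-g^2/2$ throughout the region $g^2<2m_0$, on lattices of every size. The proof splits the Dirac field into two Majorana chains. The histories of one chain have non-negative weights, and each history can only increase the local mass of the other chain. Conditioning on one species was used for the classical loop $O(n)$ model by Glazman and Manolescu \cite{GM}. Bounding a propagator uniformly in a positively weighted background is the method of Vafa and Witten \cite{VW}. At $\xi=1$ we use the bound to obtain an unconditional quantum algorithm for the infinite-volume mass.

Section~\ref{model} defines the model and Section~\ref{gap} bounds its mass gap. Section~\ref{qc} gives the algorithm, and Section~\ref{size} bounds its finite-size error. The results are collected in Section~\ref{results} and their limits are discussed in Section~\ref{concl}. Appendix~\ref{app} proves two auxiliary inequalities.

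\section{The Massive Thirring Model}\label{model}

We first write down the lattice Hamiltonian and then bring it to a form in which the signs of its matrix elements are explicit.

\subsection{The Lattice Model}

Take $N\ge3$ sites with unit spacing, a two-component field $\psi_x$, and $\bar\psi=\psi^\dagger\gamma^0$. With Wilson parameter $0<\xi\le1$,
\begin{equation}\label{H}
H^\pm=\sum_{x=1}^N\Big[(m_0+\xi)\bar\psi_x\psi_x+\frac{g^2}{2}(\bar\psi_x\psi_x)^2\Big]
-\frac12\sum_{x=1}^N t_x\big[\bar\psi_x(\xi+i\gamma^1)\psi_{x+1}+\text{h.c.}\big],
\end{equation}
where $\psi_{N+1}=\pm\psi_1$. The periodic ($+$) and antiperiodic ($-$) rings have all $t_x=1$, and the open chain has $t_N=0$. We allow $0\le t_x\le1$ because the algorithm switches the bonds on one at a time.

The charge $Q=\sum_x(\psi_x^\dagger\psi_x-1)$ is conserved. On each site,
\begin{equation}
-\frac{g^2}{4}\,\bar\psi\gamma^\nu\psi\,\bar\psi\gamma_\nu\psi=\frac{g^2}{2}(\bar\psi\psi)^2-\frac{g^2}{2}\psi^\dagger\psi .
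\end{equation}
Thus Eq.~\eqref{H} contains the Thirring interaction, with the chemical potential chosen to make fermions and antifermions degenerate. The free dispersion is $\omega_k^2=\tilde m_k^2+\sin^2k$ with $\tilde m_k=m_0+2\xi\sin^2(k/2)$, and the first-order mass shift is $-(g^2/2N)\sum_k\tilde m_k/\omega_k$. Both agree with Ref.~\cite{MTPS}.

Let $E^\pm(Q)$ be the lowest energy at charge $Q$. The mass gap, as defined in that work, is
\begin{equation}
m=E^\pm(1)-E^\pm(0).
\end{equation}
Throughout we assume
\begin{equation}
\mu\equiv m_0-\frac{g^2}{2}>0 .
\end{equation}

\subsection{Two Majorana Chains}

In terms of Pauli matrices, choose $\gamma^0=Z$ and $\gamma^0\gamma^1=Y$, and write
\begin{equation}
\psi_x=\begin{pmatrix}a_x\\ b_x^\dagger\end{pmatrix},\qquad
a_x=\frac{f_{1x}+if_{2x}}{\sqrt2},\qquad b_x=\frac{f_{1x}-if_{2x}}{\sqrt2}.
\end{equation}
With $n_{\alpha x}=f_{\alpha x}^\dagger f_{\alpha x}$, we have $\bar\psi\psi=n_1+n_2-1$ and $(\bar\psi\psi)^2=1-n_1-n_2+2n_1n_2$. After dropping a constant,
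\begin{equation}\label{two}
H^\pm=K_1^\pm(\mu)+K_2^\pm(\mu)+g^2\sum_x n_{1x}n_{2x}.
\end{equation}
Here, for a mass profile $w=(w_x)$, each species has the Hamiltonian
\begin{equation}\label{K}
K^\pm(w)=\sum_x(w_x+\xi)n_x-\frac12\sum_x t_x\big(\xi f_x^\dagger f_{x+1}+f_x^\dagger f_{x+1}^\dagger+\text{h.c.}\big).
\end{equation}
Each bond term of $K^\pm$ has norm at most $1/2$. All terms are even in each species, so the two chains may be treated as ordinary tensor factors. Their parities $P_\alpha=(-1)^{\sum_xn_{\alpha x}}$ are conserved. The parity $P_2$ exchanges $a$ and $b$, so it is charge conjugation, and $P_1P_2=(-1)^Q$.

Let $\ket S$ be the state of one chain with occupied set $S$, the creation operators standing in increasing order. In this basis the bonds $x<N$ have non-positive matrix elements. The bond that closes the ring carries the extra sign $\pm(-1)^{|S|-1}$. Define
\begin{equation}
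K^\circ=K^-\ \text{ on even states},\qquad K^\circ=K^+\ \text{ on odd states}.
\end{equation}
Then $K^\circ$ is obtained from either $K^+$ or $K^-$ by replacing each off-diagonal element by minus its modulus. Consequently, for $\tau\ge0$,
\begin{equation}\label{dom}
\big|\bra Se^{-\tau K^\pm}\ket{S'}\big|\le\bra Se^{-\tau K^\circ}\ket{S'}.
\end{equation}
We write $H^\circ$ for Eq.~\eqref{two} with $K^\circ$ in place of $K^\pm$.

\section{Mass Gap}\label{gap}

We bound the propagator of one chain in an arbitrary background, and then average over the histories of the other chain. This controls all charged states. Neutral states are treated last.

\subsection{Propagation in a Background}

Let $w^{(1)},\dots,w^{(M)}$ be any profiles with $w_x^{(j)}\ge\mu$. Put $\beta=M\tau$ and
\begin{equation}
G^+=e^{-\tau K^+(w^{(M)})}\cdots e^{-\tau K^+(w^{(1)})},
\end{equation}
and define $G^\circ$ in the same way from $K^\circ$. We show that, for every site $x$,
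\begin{equation}\label{prop}
\big|\bra{\{x\}}G^+\ket{\{x\}}\big|\le e^{-\beta\mu}\,\big|\bra\emptyset G^+\ket\emptyset\big|.
\end{equation}

Write $G^+=G(\beta)$, where $\dot G=-K(t)G$, $G(0)=1$, and $K(t)$ is piecewise constant. At each time,
\begin{equation}
K=\sum_{y,z}A_{yz}f_y^\dagger f_z+\frac12\sum_{y,z}B_{yz}\big(f_y^\dagger f_z^\dagger+f_zf_y\big),
\end{equation}
with $A$ real symmetric and $B$ real antisymmetric. The diagonal elements of $A$ are at least $\mu+\xi$, and the moduli of the other elements in a row sum to at most $\xi$. Hence $A\ge\mu$.

For real vectors $u,v$, let $F=\sum_y(u_yf_y^\dagger+v_yf_y)$. The operator $F(t)=G(t)F(0)G(t)^{-1}$ keeps this form, and $\dot F=-[K,F]$ gives
\begin{equation}
\dot u=-Au-Bv,\qquad \dot v=Av+Bu.
\end{equation}
Consider the indefinite form $q=|u|^2-|v|^2$, which is also used in Ref.~\cite{RMZT}. The terms containing $B$ cancel in its derivative:
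\begin{equation}\label{q}
\dot q=-2u^TAu-2v^TAv\le-2\mu\big(|u|^2+|v|^2\big)\le-2\mu|q|.
\end{equation}
If $u(0)=0$ and $v(\beta)=0$, then $-|v(0)|^2=q(0)\ge q(\beta)\ge0$, so $v(0)=0$. The linear map $v(0)\mapsto v(\beta)$ at $u(0)=0$ is therefore invertible. We may thus choose a solution with $u_y(0)=\delta_{xy}$ and $v(\beta)=0$. For this solution, Eq.~\eqref{q} gives
\begin{equation}
|u(\beta)|^2=q(\beta)\le e^{-2\beta\mu}q(0)\le e^{-2\beta\mu}.
\end{equation}
Since $F(0)\ket\emptyset=\ket{\{x\}}$ and $F(\beta)$ contains only creation operators,
\begin{equation}
\bra{\{x\}}G^+\ket{\{x\}}=\bra\emptyset f_xF(\beta)G^+\ket\emptyset=u_x(\beta)\bra\emptyset G^+\ket\emptyset .
\end{equation}
This proves Eq.~\eqref{prop}. On odd states $G^+=G^\circ$, and on even states we can use Eq.~\eqref{dom}. Therefore
\begin{equation}\label{prop2}
\bra{\{x\}}G^\circ\ket{\{x\}}\le e^{-\beta\mu}\bra\emptyset G^\circ\ket\emptyset .
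\end{equation}

\subsection{Charged States}

Assume for now that $t_x>0$ for $x<N$. Apply the Trotter formula to $H^\circ$ and insert the occupation basis of the first chain. With $\tau=\beta/M$ and $S_0=S_M=S$,
\begin{equation}
\bra{S,S'}e^{-\beta H^\circ}\ket{S,S'}
=\lim_{M\to\infty}\sum_{S_1,\dots,S_{M-1}}\Big[\prod_{j=1}^M\bra{S_j}e^{-\tau K^\circ(\mu)}\ket{S_{j-1}}\Big]\bra{S'}G^\circ\ket{S'}.
\end{equation}
Here $G^\circ$ has the profiles $w^{(j)}_x=\mu+g^2$ for $x\in S_j$, and $w_x^{(j)}=\mu$ otherwise. The bracketed weights are non-negative and independent of $S'$. Equation~\eqref{prop2} applies term by term, so
\begin{equation}\label{key}
\bra{S,\{x\}}e^{-\beta H^\circ}\ket{S,\{x\}}\le e^{-\beta\mu}\bra{S,\emptyset}e^{-\beta H^\circ}\ket{S,\emptyset}.
\end{equation}

Hopping and pair terms connect all configurations with the same parities. By the Perron--Frobenius theorem, the lowest eigenvalue $E^\circ(P_1,P_2)$ in each parity sector is simple and has a strictly positive eigenvector. It therefore fixes the large-$\beta$ decay rate of every diagonal element in that sector. Equation~\eqref{key} and the symmetry between the chains give
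\begin{equation}\label{sectors}
E^\circ(+,-)=E^\circ(-,+)\ge E_0+\mu,\qquad E^\circ(-,-)\ge E_0+2\mu,
\end{equation}
where $E_0\equiv E^\circ(+,+)$.

Replacing the components of a vector by their moduli shows that $H^\pm\ge E^\circ(P_1,P_2)$ in each sector. In the sector $(+,+)$ we have $H^-=H^\circ$. Hence $H^-$ has a unique ground state, of energy $E_0$.

Let $\phi$ be an eigenstate of $H^\pm$ with charge $Q\ne0$. Then $P_2\phi$ has charge $-Q$, so $\phi-P_2\phi$ is a non-zero eigenstate of the same energy with $P_2=-1$. We conclude that
\begin{equation}\label{main}
E^-(0)=E_0,\qquad E^\pm(Q)\ge E_0+\mu\quad(Q\ne0).
\end{equation}
Thus $m\ge\mu$ on open and antiperiodic lattices. Equation~\eqref{sectors} also places every neutral state that is odd under charge conjugation at least $2\mu$ above $E_0$.

For the periodic ring we must still compare $E^+(0)\ge E_0$ with $E_0$. We use the twist of Lieb, Schultz and Mattis \cite{LSM}. Conjugation by $\exp(i\theta\sum_xx\,\psi_x^\dagger\psi_x)$ with $\theta=\pm\pi/N$ turns $H^+$ into $H^-$ with a phase $e^{i\theta}$ on every bond. Averaging over the two signs multiplies each bond by $\cos(\pi/N)$. Taking the expectation in the ground state of $H^-$, we obtain
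\begin{equation}\label{twist}
0\le E^+(0)-E_0\le N\Big(1-\cos\frac\pi N\Big)\le\frac{\pi^2}{2N}.
\end{equation}

For an upper bound on $m$, put $\eta=\mu+\xi$ and let $E_*$ be the ground energy of the open chain on sites $1,\dots,N-1$. The argument above applies to this chain, so its ground state is neutral. Placing one fermion on site $N$ gives $E^\pm(1)\le E_*+\eta$.

To bound $H^\pm$ from below, drop $g^2n_{1N}n_{2N}$ and attach $\eta n_{\alpha N}/2$ to each of the four single-species bond terms touching site $N$. Each resulting operator consists of $2\times2$ blocks with diagonal $(0,\eta/2)$ and off-diagonal modulus at most $1/2$. It is therefore at least $(\eta-\sqrt{\eta^2+4})/4$. Hence $H^\pm\ge E_*+\eta-\sqrt{\eta^2+4}$, and
\begin{equation}\label{upper}
m\le\sqrt{(\mu+\xi)^2+4}.
\end{equation}

\subsection{Neutral States}

From here through Section~\ref{size} we take $\xi=1$, and we put $J=m_0+1$. In the modes
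\begin{equation}
d_{2x-1}=(-1)^{x-1}\frac{a_x+b_x^\dagger}{\sqrt2},\qquad d_{2x}=(-1)^x\frac{a_x-b_x^\dagger}{\sqrt2},
\end{equation}
Eq.~\eqref{H} couples only nearest neighbors. A Jordan--Wigner transformation leads to a ring of $2N$ qubits, with occupations $\nu_j=\sigma_j^+\sigma_j^-$:
\begin{equation}\label{Hq}
H_{\rm q}=\sum_x\Big[\frac{g^2}{2}(\nu_{2x-1}-\nu_{2x})^2-\big(J\sigma^+_{2x-1}\sigma^-_{2x}+t_x\sigma^+_{2x}\sigma^-_{2x+1}+\text{h.c.}\big)\Big].
\end{equation}
The number of occupied qubits is $N+Q$, and the closing bond of $H^\pm$ acquires the sign $\pm(-1)^{Q-1}$. So $H_{\rm q}$ equals $H^-$ for even $Q$ and $H^+$ for odd $Q$, once the same constant is dropped. Write $E(Q)$ for its lowest energy at charge $Q$. Then $E(0)=E_0$ and $E(-1)=E(1)$.

Suppose all $t_x>0$. Let $\Omega$ and $\Psi$ be the positive normalized ground states at $Q=0$ and $Q=1$, and let $E'$ be the second eigenvalue at $Q=0$. Appendix~\ref{app} shows that
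\begin{equation}\label{neutral}
2E'\ge E(1)+E(-1)
\end{equation}
and
\begin{equation}\label{overlap}
\mathcal A\equiv\sum_{j=1}^{2N}\bra\Psi\sigma_j^+\ket\Omega\ge1 .
\end{equation}
By Eqs.~\eqref{main} and \eqref{neutral}, the two lowest eigenvalues of $H_{\rm q}$, counted with multiplicity, differ by at least $\mu$. This inequality survives when some $t_x$ tend to zero. Thus \emph{for all $t_x\in[0,1]$, $H_{\rm q}$ has a unique ground state and a spectral gap of at least $\mu$.}

\section{Quantum Computation}\label{qc}

We now compute $m_N\equiv E(1)-E(0)$ on the uniform qubit ring. By Eq.~\eqref{twist}, it differs from the periodic mass gap by at most $\pi^2/2N$.

Put $\Delta=\min(\mu,1)$. The letters $C$ and $c$ denote positive absolute constants. The notation $\tO$ hides powers of logarithms of $N$, $J$, $1/\Delta$ and the inverse errors. A site consists of the qubits $2x-1$ and $2x$. We use three known results.

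\begin{enumerate}
\item[(i)] Let $O$ act on one site or two adjacent sites. Deleting all terms of $H_{\rm q}$ beyond distance $\ell$ from $O$ changes $O(t)=e^{itH_{\rm q}}Oe^{-itH_{\rm q}}$ by at most $C\|O\|e^{v_0|t|-\ell}$ in norm. The velocity $v_0$ is absolute, because on-site terms do not enter it \cite{LR}.
\item[(ii)] Evolving $n$ sites for a time $t$, with local terms of norm $O(J)$, takes $\tO(n(1+Jt))$ gates \cite{HHKL}.
\item[(iii)] Suppose a time-dependent Hamiltonian is a linear combination of unitaries with total weight at most $\alpha\ge1$. Its evolution for unit time takes $\tO(\alpha)$ controlled calls to those unitaries. Its rate of change enters the gate count only logarithmically \cite{Dyson}.
\end{enumerate}

\subsection{Ground State}

When all $t_x=0$, the ground state is a product of the states $(\ket{01}+\ket{10})/\sqrt2$. We switch on one bond at a time by quasi-adiabatic continuation \cite{qac}.

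Let the strength of this bond be $s\in[0,1]$, and put $h=\partial_sH_{\rm q}$, so that $\|h\|=1$. The real normalized ground state satisfies $\partial_s\Omega=-(H_{\rm q}-E_0)^{-1}P_\perp h\,\Omega$, where $P_\perp$ projects off $\Omega$. With $W(t)=\operatorname{erfc}\big(t/(\sqrt2\kappa)\big)$, integration by parts gives
\begin{equation}
\int_0^\infty W(t)\sin\omega t\,dt=\frac{1-e^{-\omega^2\kappa^2/2}}{\omega}.
\end{equation}
This function vanishes at $\omega=0$, and every excitation energy is at least $\Delta$. Therefore
\begin{equation}
\|\partial_s\Omega-iD\Omega\|\le\Delta^{-1}e^{-\Delta^2\kappa^2/2},\qquad
D=\frac12\int_0^\infty W(t)\,[h(t)-h(-t)]\,dt .
\end{equation}
Define $D_\ell$ by stopping the integral at $t=\ell/2v_0$ and keeping only the terms of $H_{\rm q}$ within distance $\ell$ of the bond. By (i) and $W(t)\le e^{-t^2/2\kappa^2}$,
\begin{equation}
\|D-D_\ell\|\le Ce^{-\ell/2}+C\kappa\,e^{-\ell^2/(8v_0^2\kappa^2)} .
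\end{equation}
Choose $\kappa^2=\ell/(2v_0\Delta)$, and let $U_\ell$ be the value at $s=1$ of the solution of $\partial_sU=iD_\ell U$ with $U(0)=1$. This unitary acts within distance $\ell$ of the bond. Integrating the two errors over $s$ gives
\begin{equation}\label{local}
\big\|\Omega|_{s=1}-U_\ell\,\Omega|_{s=0}\big\|\le C\Delta^{-1}e^{-c\Delta\ell}.
\end{equation}

For a total error $\delta$ over the $N$ bonds, it suffices to take $\ell=O\big(\Delta^{-1}\log(N/\Delta\delta)\big)$. The operator $D_\ell$ is a combination, of total weight $O(\ell)$, of Pauli strings evolved on $O(\ell)$ sites for times $O(\ell)$. By (ii) and (iii), each $U_\ell$ costs $\tO(J/\Delta^3)$ gates. The vacuum is therefore prepared with $\tO(JN/\Delta^3)$ gates.

\subsection{First Excited State}

Choose a qubit $j$ uniformly at random and apply $X_j$ to $\Omega$. The result has components only at $Q=\pm1$, so its energies are at least $E(1)$. By Eq.~\eqref{overlap} and the Cauchy--Schwarz inequality, an energy measurement returns $E(1)$ with probability at least
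\begin{equation}
\frac1{2N}\sum_j\bra\Psi\sigma_j^+\ket\Omega^2\ge\frac{\mathcal A^2}{4N^2}\ge\frac1{4N^2}.
\end{equation}

We run this experiment $8N^2$ times and keep the smallest energy. From it we subtract the energy of $\Omega$, measured in one further run. Each energy is obtained by phase estimation to accuracy $\epsilon/4$, using total evolution time $\tO(1/\epsilon)$. At logarithmic cost, the combined probability of any preparation, simulation or estimation failure can be kept below $0.1$. The probability of never finding $E(1)$ is at most $e^{-2}$. With probability above $2/3$, the output is thus within $\epsilon/2$ of $m_N$. The number of gates is
\begin{equation}\label{cost}
\tO\big(JN^3(\Delta^{-3}+\epsilon^{-1})\big).
\end{equation}

\section{Finite-Size Errors}\label{size}

It remains to compare $m_N$ with the mass on an infinite lattice. We show that rings of different sizes have nearly the same two-point function, and that this function determines the mass.

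Let $o_x=\sigma^+_{2x-1}+\sigma^+_{2x}$. On the uniform ring of $L$ sites, let $\rho_L$ be the spectral measure of $H_{\rm q}-E_0$ in the vector $L^{-1/2}\sum_xo_x\Omega$. It is supported on $[m_L,\infty)$ and has total weight at most $4L$. By Eq.~\eqref{overlap}, its weight at $m_L$ is at least $1/L$. Translation invariance gives
\begin{equation}
\hat\rho_L(t)\equiv\int e^{-i\omega t}d\rho_L(\omega)=\sum_x\bra\Omega o_1^\dagger(t)\,o_x\ket\Omega .
\end{equation}

Take $L,L'\in[N,2N]$ with $N$ large, and $|t|\le N/20v_0$. By (i), $o_1^\dagger(t)$ is within $Ce^{-N/20}$ of an operator that acts within distance $N/10$ of site 1 and is the same on both rings. We make this replacement. In each term of the sum we then cut two bonds, one on each side of site 1, using Eq.~\eqref{local} with $\ell=\lfloor N/20\rfloor$.

\begin{itemize}
\item If $x$ is within distance $N/4$ of site 1, we cut at distance $\lfloor N/3\rfloor$. The term becomes an expectation in the ground state of an open arc, which is the same for both rings.
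\item If $x$ is farther away, we cut at distance $\lfloor N/6\rfloor$. The term then factorizes. It vanishes, because the ground state of each arc has definite charge.
\end{itemize}

In both cases the unitaries $U_\ell$ commute with the observable. Summing over $x$,
\begin{equation}\label{corr}
|\hat\rho_L(t)-\hat\rho_{L'}(t)|\le CN\Delta^{-1}e^{-c\Delta N}\qquad(|t|\le N/20v_0).
\end{equation}

Now integrate both measures against $\chi(\omega)=e^{-(\omega-m_L)^2/2\zeta^2}$. This function is the average of $e^{-i(\omega-m_L)t}$ over a centered Gaussian variable $t$ of variance $\zeta^{-2}$. Hence
\begin{equation}
\Big|\int\chi\,d\rho_L-\int\chi\,d\rho_{L'}\Big|\le CN\Delta^{-1}e^{-c\Delta N}+CNe^{-c\zeta^2N^2}.
\end{equation}
The right side is at most $1/4N$ if $\zeta=C\sqrt{\log N}/N$ and $N\ge C\Delta^{-1}\log(2/\Delta)$, with large enough constants. Since $\int\chi\,d\rho_L\ge1/2N$, we get $\int\chi\,d\rho_{L'}\ge1/4N$. If $m_{L'}>m_L$, the last integral is at most $8N\chi(m_{L'})$. It follows that
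\begin{equation}
m_{L'}-m_L\le\zeta\sqrt{2\log(32N^2)}\le C\,\frac{\log N}{N}.
\end{equation}
The same bound holds with $L$ and $L'$ exchanged. Summing over the scales $N,2N,4N,\dots$ shows that $m_\infty=\lim m_N$ exists and that
\begin{equation}\label{conv}
|m_N-m_\infty|\le C\,\frac{\log N}{N}\qquad\text{for }N\ge C\Delta^{-1}\log(2/\Delta).
\end{equation}

\section{Results}\label{results}

Equations~\eqref{main}--\eqref{upper}, \eqref{neutral}, \eqref{cost} and \eqref{conv} establish the following.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\mu=m_0-g^2/2>0$, $\Delta=\min(\mu,1)$ and $J=m_0+1$.}
\begin{enumerate}
\item \emph{For every $N\ge3$ and $0<\xi\le1$, the open and antiperiodic lattices have a unique, neutral ground state, and}
\begin{equation}\label{final}
m_0-\frac{g^2}{2}\ \le\ m\ \le\ \sqrt{\Big(m_0-\frac{g^2}{2}+\xi\Big)^2+4}.
\end{equation}
\emph{On the periodic lattice the same bounds hold, with the lower one reduced by $\pi^2/2N$.}
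\item \emph{For $\xi=1$, every excited state of the open or antiperiodic lattice lies at least $\mu$ above the ground state. The periodic mass gap tends to a limit $m_\infty\ge\mu$, at the rate \eqref{conv}.}
\item \emph{For $\xi=1$, the open or antiperiodic vacuum can be prepared with $\tO(JN/\Delta^3)$ gates. For $0<\epsilon\le\Delta$, a quantum computer finds $m_\infty$ to within $\epsilon$ with probability at least $2/3$. It uses $N=O(\epsilon^{-1}\log(2/\epsilon))$ sites and}
\begin{equation}
\tO\big(J\epsilon^{-3}(\Delta^{-3}+\epsilon^{-1})\big)\ \text{gates}.
\end{equation}
\end{enumerate}

Equation~\eqref{final} determines the mass to within $\xi+2$, uniformly in $N$, $m_0$ and $g$. As $m_0\to\infty$ with $g^2/m_0<2$ fixed, it gives $m/m_0\to1-g^2/2m_0$. The coefficient $1/2$ therefore cannot be reduced. The line $g^2=2m_0$, which appears in Ref.~\cite{MTPS} as a first-order estimate at large $m_0$, is a rigorous boundary: the mass gap on large lattices cannot close at smaller $g^2$, for any $m_0>0$.

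That work approached the chiral point along $m_0=2g^2/3$ and found large relative errors there. On this line $\mu=m_0/4$. At $\xi=1$, any fixed relative accuracy in the infinite-volume mass is thus reached at a cost polynomial in $1/m_0$.

The lower bound extends to $N_f$ flavors with the interaction $\frac{g^2}{2}(\sum_j\bar\psi_j\psi_j)^2$. There are then $2N_f$ chains of mass $\mu=m_0-(2N_f-1)g^2/2$, coupled by $g^2\sum_{\alpha<\alpha'}n_\alpha n_{\alpha'}$. Inserting the occupation basis for all chains but one gives Eq.~\eqref{key} again. If this $\mu$ is positive, every state of the open or antiperiodic lattice with some $P_\alpha=-1$ lies at least $\mu$ above the vacuum.

\section{Conclusion}\label{concl}

We proved a non-perturbative lower bound on the fermion mass of the lattice Thirring model, valid for all lattice sizes and all Wilson parameters in $(0,1]$. At $\xi=1$ it leads to a polynomial-time computation of the infinite-volume mass in which the gap, the overlap and the finite-size error are all controlled. The gate counts refer to a fault-tolerant computer, and no numerical or hardware results are reported.

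Two questions remain open. For $\xi<1$ we have not bounded the gap to neutral states that are even under charge conjugation, which is one reason the algorithm is restricted to $\xi=1$. Also, perturbation theory places the true critical line at $m_0<g^2/2$ for fixed small $g\ne0$. Our region approaches the chiral point $m_0=g=0$, but the continuum limit at fixed non-zero coupling would require a bound beyond it.

\appendix
\section{Details for the Qubit Hamiltonian}\label{app}

Here we derive Eqs.~\eqref{neutral} and \eqref{overlap} from the stability of the heat kernel. This method comes from Ref.~\cite{BBL}, and was used to compare energies of different charge sectors in Ref.~\cite{Wei}. Equation~\eqref{four} is a case of the exchange inequalities for stable polynomials \cite{ALOVV}.

Call a polynomial stable if it is identically zero or has no zero with all variables in the open upper half-plane. We use the following facts \cite{stable}.
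\begin{enumerate}
\item[(a)] Stability is preserved by products, derivatives, positive rescalings of variables, setting a variable to zero, and limits of bounded degree.
\item[(b)] A non-zero quadratic form with non-negative coefficients is stable if and only if its matrix has exactly one positive eigenvalue.
\item[(c)] A real stable polynomial $p$ of degree at most one in each variable satisfies $\partial_ip\,\partial_jp\ge p\,\partial_i\partial_jp$ at all real points.
\end{enumerate}

Label the qubit basis by occupied sets, and put $z^S=\prod_{j\in S}z_j$. To an operator $M$ assign the kernel
\begin{equation}
\mathcal K_M(z,y)=\sum_{S,T}\bra SM\ket T\,z^Sy^{T^c}.
\end{equation}
The kernel of $MM'$ is $\partial_{r_1}\cdots\partial_{r_{2N}}[\mathcal K_M(z,r)\mathcal K_{M'}(r,y)]$ at $r=0$. By (a), operators with stable kernels are closed under multiplication.

Every two-qubit term of Eq.~\eqref{Hq} has the form $h=\lambda(\nu_1-\nu_2)^2-J'(\sigma_1^+\sigma_2^-+\text{h.c.})$ with $0\le\lambda\le J'$. The kernel of $e^{-\tau h}$ is
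\begin{equation}
z_1z_2+y_1y_2+a(z_1y_2+z_2y_1)+b(z_1y_1+z_2y_2),\qquad a\pm b=e^{\tau(\pm J'-\lambda)},
\end{equation}
times a stable factor $z_j+y_j$ for every other qubit. The Hessian of this form has eigenvalues $1\pm(a+b)$ and $-1\pm(a-b)$, of which exactly one is positive. By (b) and the Trotter formula, $\Gamma=e^{-\beta H_{\rm q}}$ has a stable kernel. Write $\Gamma(S,T)\ge0$ for its matrix elements.

To prove Eq.~\eqref{neutral}, let $\Phi$ be a real normalized eigenvector at $Q=0$ with energy $E'$. The ratio $\Phi/\Omega$ is not constant, and any two $N$-element sets are connected by single exchanges. So there are a set $R$ of size $N-1$ and $i,k\notin R$ with
\begin{equation}
\mathcal D=\Omega(R+i)\Phi(R+k)-\Omega(R+k)\Phi(R+i)\ne0 .
\end{equation}
In $\mathcal K_\Gamma$, apply $\partial_{z_j}$ and set $y_j=0$ for each $j\in R$. Apply $\partial_{y_j}$ and set $z_j=0$ for each $j\notin R+i+k$. What remains is a stable quadratic form in $z_i,z_k,y_i,y_k$. Its Hessian has zero diagonal, and the three products of complementary entries are
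\begin{equation}
\begin{aligned}
p_1&=\Gamma(R+i,R+i)\,\Gamma(R+k,R+k),\qquad p_2=\Gamma(R+i,R+k)^2,\\
p_3&=\Gamma(R,R)\,\Gamma(R+i+k,R+i+k).
\end{aligned}
\end{equation}
The determinant of the Hessian is $p_1^2+p_2^2+p_3^2-2(p_1p_2+p_1p_3+p_2p_3)$, and it is non-positive by (b). Hence
\begin{equation}\label{four}
(p_1-p_2)^2\le2p_3(p_1+p_2).
\end{equation}
The Cauchy--Binet formula, applied to the spectral decomposition of $\Gamma$, gives $p_1-p_2\ge\mathcal D^2e^{-\beta[E(0)+E']}$. Also $p_1,p_2\le e^{-2\beta E(0)}$ and $p_3\le e^{-\beta[E(1)+E(-1)]}$. Letting $\beta\to\infty$ in Eq.~\eqref{four} proves Eq.~\eqref{neutral}.

To prove Eq.~\eqref{overlap}, take $|R|=N$ and $i\notin R$. Setting $y_j=0$ for $j\in R$ and applying $\partial_{y_j}$ for $j\notin R+i$ shows that
\begin{equation}
\sum_S\big[y_i\,\Gamma(S,R)+\Gamma(S,R+i)\big]z^S
\end{equation}
is stable. Rescale $y_i$ and the whole polynomial by positive factors, and let $\beta\to\infty$. The limit $y_i\,p_\Omega(z)+p_\Psi(z)$ is stable, where $p_\Omega=\sum_T\Omega(T)z^T$ and $p_\Psi=\sum_S\Psi(S)z^S$. By (c), the ratio $p_\Psi/p_\Omega$ is non-decreasing in each positive variable. Let $r>0$ be its value when all $z_j=1$.

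Starting from that point, send $z_j\to\infty$ on a set $T$ of size $N$, or send $z_j\to0$ outside a set $S$ of size $N+1$. The two limits give
\begin{equation}
\sum_{j\notin T}\Psi(T+j)\ge r\,\Omega(T),\qquad \sum_{j\in S}\Omega(S-j)\ge\frac{\Psi(S)}{r}.
\end{equation}
Multiply the first inequality by $\Omega(T)$ and sum over $T$. Multiply the second by $\Psi(S)$ and sum over $S$. We obtain $\mathcal A\ge r$ and $\mathcal A\ge1/r$, and therefore $\mathcal A\ge1$.

\end{document}
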